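\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tilt}{\mathfrak t}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Area and boundary mass bounds]{Area and boundary mass bounds for immersions with given boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a closed embedded $C^1$ submanifold $\gamma\subset\R^n$ of dimension $m-1$, no component of which lies in an $m$-plane. For every $1\le p<\infty$ we show that the number of times the boundary of a compact immersed $m$-manifold covers $\gamma$ is at most a constant multiple of $\int|A|^p$. No assumption on diameter or orientation is made. We also bound the area, with optimal dependence on the distance from $\gamma$, and by the energy alone when $p<m$. The constants are effective, and they have the optimal order as $\gamma$ becomes planar. This strengthens a recent theorem of Kuwert and Zhang.
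\end{abstract}

\maketitle

\section{Introduction}

Fix $2\le m<n$ and a closed embedded $C^1$ submanifold $\gamma\subset\R^n$ of dimension $m-1$, with components $\gamma_1,\dots,\gamma_N$. We write $\mathbf I^m(\gamma)$ for the class of $C^1$ immersions $F:\Sigma\to\R^n$ of compact $m$-manifolds which are $C^2$ in the interior and satisfy $F(\partial\Sigma)\subset\gamma$. Neither $\Sigma$ nor $\gamma$ has to be orientable or connected. The boundary covers each $\gamma_i$ with some number $k_i\ge0$ of sheets, so that in the induced metric
\[
|\partial\Sigma|=\sum_{i=1}^Nk_i|\gamma_i|.
\]
We ask how $|\Sigma|$ and $|\partial\Sigma|$ are controlled by the second fundamental form $A$. A component of $\gamma$ which lies in an affine $m$-plane bounds a domain with $A=0$, so such components have to be excluded.

For connected and oriented $\gamma$, Kuwert and Zhang studied the subclass $\mathbf S^m(\gamma)$ of oriented immersions whose boundary is an orientation preserving covering of $\gamma$. Their main result \cite[Theorem 1.1]{KZ26} says that, if $\gamma$ lies in no affine $m$-plane and $1<p<\infty$, then
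\begin{equation}\label{ineq:KZ}
|\Sigma|+|\partial\Sigma|\le C(m,n,p,\gamma,R)\int_\Sigma|A|^p\,d\Ha^m
\quad\text{for }\Sigma\in\mathbf S^m(\gamma)\text{ with }\diam\Sigma\le R.
\end{equation}
The proof is by contradiction and gives no information on the constant.

Our estimates involve two geometric quantities. We identify planes $P\in G(m,n)$ with orthogonal projections and write $T_x$ for the projection onto $T_x\gamma$. The {\em tilt} of $\gamma$ is
\begin{equation}\label{defn:tilt}
\vartheta=\vartheta(\gamma):=\min_{1\le i\le N}\ \min_{P\in G(m,n)}\fint_{\gamma_i}\tilt(x,P)\,d\Ha^{m-1}(x),
\qquad \tilt(x,P):=|P^\perp T_x|.
\end{equation}
It is positive exactly when no component lies in an affine $m$-plane, because $\tilt(\cdot,P)=0$ on $\gamma_i$ means that $P^\perp x$ is constant on $\gamma_i$. Next, we call $r>0$ a {\em graph radius} of $\gamma$ if every $a\in\gamma$ is the origin of Euclidean coordinates $(y,z)\in\R^{m-1}\times\R^{n-m+1}$ in which
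\begin{equation}\label{defn:graph}
\gamma\cap\{|y|<r,\ |z|<r\}=\{(y,g(y)):|y|<r\},\qquad g\in C^1,\quad {\rm Lip}\,g\le\tfrac12.
\end{equation}
Such a radius exists by compactness. We put $d_\gamma:=\dist(\cdot,\gamma)$.

\begin{theorem}\label{Thm:main}
Assume that no component of $\gamma$ lies in an affine $m$-plane. Let $r$ be a graph radius of $\gamma$, and let $\diam\gamma\le\Lambda r$. For $p\in[1,\infty)$ there are constants $C=C(m,n,\Lambda)$ and $C_p=C_p(m,n,\Lambda,p)$ such that every $\Sigma\in\mathbf I^m(\gamma)$ satisfies
\begin{align}
|\partial\Sigma|&\le C_p\,\frac{r^{p-1}}{\vartheta^p}\int_\Sigma|A|^p\,d\Ha^m,\label{ineq:boundary}\\
|\Sigma|&\le\int_\Sigma\Big(\frac{d_\gamma}{\sqrt m}+\frac{Cr}{\vartheta}\Big)^p|A|^p\,d\Ha^m.\label{ineq:area}
\end{align}
If $p<m$, then also
\begin{equation}\label{ineq:subcritical}
|\Sigma|^{1-\frac pm}\le\Big(\frac C\vartheta\Big)^p\int_\Sigma|A|^p\,d\Ha^m.
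\end{equation}
\end{theorem}

We compare this with \eqref{ineq:KZ}. First, on a surface in $\mathbf S^m(\gamma)$ one has $d_\gamma\le\diam\Sigma$. So the theorem contains \eqref{ineq:KZ}, and extends it to $p=1$, to disconnected $\gamma$, and to surfaces and coverings without orientation.

Second, the diameter hypothesis is not needed for the boundary term, whatever the value of $p$, and it is not needed for the area when $p<m$. The spherical caps which show its necessity in \cite{KZ26} concern the area for $p=m$. As a consequence, the a priori bound on the covering degree can be dropped from the area and genus bounds for non-planar curves in \cite[Section 6.2]{KZ26}, see Corollary \ref{Cor:surfaces}.

Third, the form of the estimates is optimal. The order $\vartheta^{-p}$ in all three inequalities, the coefficient $1/\sqrt m$ in \eqref{ineq:area}, and the range $p<m$ for bounding the area by the energy alone cannot be improved, see Section \ref{sec:optimal}. The constants $C$ and $C_p$ can be computed from the proofs, but we do not try to optimize them.

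Earlier estimates of this type were mostly obtained by compactness. White \cite{Whi09} characterized the ambient manifolds in which area is bounded by boundary mass and total mean curvature. Mondino \cite{Mon14} proved mass bounds in terms of the full curvature, using the curvature varifolds of Hutchinson \cite{Hut86}. Kuwert and M\"uller \cite{KM22} treated surfaces which meet the boundary of a bounded container orthogonally, and their result includes $p=1$. For surfaces with a fixed boundary curve and small Willmore energy, area bounds were given by Novaga and Pozzetta \cite{NP20}. The work closest to ours is \cite{KZ26}, which rests on a classification of the varifolds with zero curvature and oriented boundary $\gamma$.

Our proof is direct. We construct test fields $Y(x,P)$ which are divergence free along every plane and have prescribed flux through $\gamma$. At a point $x\in\gamma$ the flux matters only for planes containing $T_x\gamma$. For a fixed plane we may therefore change it on the rest of $\gamma$ so that the total flux vanishes, and the cost of doing so is $1/\vartheta$. These fields give \eqref{ineq:area}. They do not count boundary sheets in the absence of an orientation, since opposite conormals cancel. For $p\le2$ we obtain \eqref{ineq:boundary} by combining them with a trace inequality for $C^1$ boundaries and with the radial field from Simon's monotonicity formula \cite{Sim93}. For $p>2$ we adapt Langer's graph lemma \cite{Lan85} to two-dimensional slices at the boundary.

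The test fields also apply to the oriented curvature varifolds $(V,\widetilde B,\Gamma)$ of \cite{KZ26}, whose definition is recalled in Section \ref{sec:varifolds}. There the boundary estimate is local.

\begin{theorem}\label{Thm:varifolds}
In addition to the assumptions of Theorem \ref{Thm:main}, let $\gamma$ be connected and oriented. Every oriented curvature varifold $(V,\widetilde B,\Gamma)$ with oriented boundary $\gamma$ satisfies
\begin{equation}\label{ineq:varifold-boundary}
\mathbb M(\Gamma)\le\frac C\vartheta\int_{\{d_\gamma<2r\}}|\widetilde B|\,dV,
\end{equation}
where $C=C(m,n,\Lambda)$. If $V$ has compact support, then for every $p\in[1,\infty)$
\begin{equation}\label{ineq:varifold-mass}
\mathbb M(V)\le C^p\int\Big(d_\gamma+\frac r\vartheta\Big)^p|\widetilde B|^p\,dV.
\end{equation}
\end{theorem}

\noindent{\em Organization of the paper.}
Section \ref{sec:2} fixes notation and describes $\Sigma$ near its boundary. The test fields are constructed in Section \ref{sec:3}. In Section \ref{sec:4} we deduce \eqref{ineq:area} and Theorem \ref{Thm:varifolds}. Section \ref{sec:5} contains the proofs of \eqref{ineq:boundary} and \eqref{ineq:subcritical}. In Section \ref{sec:6} we treat the two-dimensional case and give the examples showing optimality.

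\medskip

\noindent{\em AI disclosure.} This paper was written by an AI system.

\section{Preliminaries}\label{sec:2}

Both theorems are invariant under translation and scaling. Until the end of Section \ref{sec:5} we therefore assume
\[
r=1,\qquad 0\in\gamma,\qquad \vartheta>0,
\]
and we put $U:=\{d_\gamma<2\}$. Constants $C$ depend only on $m,n,\Lambda$, and constants $C_p$ may also depend on $p$. Matrices carry the Hilbert--Schmidt norm, so that
\begin{equation}\label{eq:tilt-lip}
0\le\tilt\le\sqrt m,\qquad \vartheta\le\sqrt m,\qquad|\tilt(x,P)-\tilt(x,P')|\le|P-P'|.
\end{equation}
The oriented Grassmannian $\widetilde G(m,n)$ is the set of unit simple $m$-vectors $\omega$, and $P_\omega$ is the plane of $\omega$. The interior product is defined by $\langle\iota_v\omega,\xi\rangle=\langle\omega,v\wedge\xi\rangle$. We omit the induced measures from integrals over $\Sigma$, $\partial\Sigma$ and $\gamma$.

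\subsection{The curvature identity}

Let $\Sigma\in\mathbf I^m(\gamma)$. We may assume $A\in L^1(\Sigma)$, since otherwise all right-hand sides in Theorem \ref{Thm:main} are infinite. Let $P:\Sigma\to G(m,n)$ be the Gauss map, $H$ the mean curvature vector and $\eta$ the inner unit conormal. Then $|DP|=\sqrt2|A|$ and $|H|\le\sqrt m|A|$. Functions of $x$ or of $(x,P)$ are regarded as functions on $\Sigma$ by composition with $F$ or $(F,P)$, and we write $\Sigma_U:=F^{-1}(U)$.

Suppose that $X:\Sigma\to\R^n$ is continuous, locally Lipschitz in the interior, and that $\Div_\Sigma X\in L^1$. Then
\begin{equation}\label{eq:first-variation}
\int_\Sigma\Div_\Sigma X=-\int_\Sigma\langle H,X\rangle-\int_{\partial\Sigma}\langle X,\eta\rangle.
\end{equation}
This is the divergence theorem on interior subdomains whose boundaries converge to $\partial\Sigma$ in $C^1$, see \cite[Section 2]{KM22}. Following \cite{Hut86,Man96}, we apply it to $X=\phi(F,P)$ with $\phi\in C^1(\R^n\times G(m,n);\R^n)$. Writing $\Div_P\phi:=\langle D_x\phi,P\rangle$, we get from the chain rule
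\begin{equation}\label{ineq:curvature-identity}
\Big|\int_\Sigma\Div_P\phi+\int_{\partial\Sigma}\langle\phi,\eta\rangle\Big|
\le C\int_\Sigma\big(|\phi|+|D_P\phi|\big)|A|.
\end{equation}

We shall also use the isoperimetric inequality of Allard \cite[7.1]{All72}, see also \cite{MS73}. It states that $\mathbb M(V)^{(m-1)/m}\le C(m,n)\|\delta V\|(\R^n)$ for compactly supported integral $m$-varifolds. By \eqref{eq:first-variation} it gives
\begin{equation}\label{ineq:isoperimetric}
|\Sigma|^{\frac{m-1}m}\le C\Big(\int_\Sigma|H|+|\partial\Sigma|\Big).
\end{equation}

\subsection{A finite atlas of \texorpdfstring{$\gamma$}{gamma}}\label{sec:atlas}

Put $\rho:=1/(100m)$ and $Q:=[-\rho,\rho]^{m-1}$. Choose a maximal set of points $a_j\in\gamma$ with mutual distances at least $\rho/8$. There are at most $C$ of them. In the coordinates \eqref{defn:graph} at $a_j$, let $\mathcal U_j$ be the graph of $g$ over $\{|y|<\rho/8\}$, and let $\mathcal Q_j$ be the graph over the interior of $Q$. The sets $\mathcal U_j$ are connected and relatively open, and
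\[
\gamma\cap B_{\rho/8}(a_j)\subset\mathcal U_j\subset B_{\rho/4}(a_j).
\]
Hence they cover $\gamma$, and $C^{-1}\le|\mathcal U_j|\le|\gamma|\le C$. We write $j\sim l$ if $\mathcal U_j\cap\mathcal U_l\ne\emptyset$. In that case $\mathcal U_l\subset B_{3\rho/4}(a_j)$, so
\begin{equation}\label{eq:neighbors}
\mathcal U_j\cup\mathcal U_l\subset\mathcal Q_j\cap\mathcal Q_l\qquad\text{for }j\sim l.
\end{equation}
The indices belonging to one component of $\gamma$ form a connected graph under $\sim$.

\subsection{Slices near the boundary}\label{sec:slices}

Fix $a\in\gamma_i$ with its coordinates \eqref{defn:graph}, and put $k:=k_i$ and
\[
Z:=\{|y|<1,\ |z|<1\}\subset U,\qquad W:=F^{-1}(Z),\qquad w(y,z):=(0,z-g(y))\in\R^n.
\]
Since $\gamma\cap Z$ is simply connected, $\partial\Sigma\cap W$ consists of $k$ disjoint sheets. We parametrize them by maps $b_1,\dots,b_k$ with $F(b_j(y))=(y,g(y))$.

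Let $e_1,\dots,e_{m-1}$ be the coordinate directions of $y$. The Jacobian of $y\circ F:W\to\R^{m-1}$ is
\[
J=|Pe_1\wedge\dots\wedge Pe_{m-1}|\le1.
\]
At boundary points $P$ contains the tangent plane of $\gamma$, and so $J\ge(4/5)^{(m-1)/2}>2^{-m}$ there. On $\{J>0\}$ both $y\circ F$ and its restriction to the boundary are submersions. Thus the slice
\[
\Sigma^y:=\{q\in W:\ y(F(q))=y,\ J(q)>0\}
\]
is a one-dimensional $C^1$ manifold whose boundary is $\{b_1(y),\dots,b_k(y)\}$. For Borel functions $f\ge0$, the coarea formula reads
\begin{equation}\label{eq:coarea}
\int_WfJ=\int_{\{|y|<1\}}\int_{\Sigma^y}f\,d\Ha^1\,dy.
\end{equation}

\section{Divergence free test fields with given flux}\label{sec:3}

\subsection{Closed extensions of forms}

Let $\Omega_0(\gamma)$ be the space of continuous $(m-1)$-forms on $\gamma$ whose integral over each orientable component vanishes. We denote supremum norms by $\|\cdot\|$. The next lemma is the classical computation of top degree de Rham cohomology (cf. \cite{BT82}), carried out with bounds.

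\begin{lemma}\label{Lem:extension}
There is a linear map $\mathcal E$ from $\Omega_0(\gamma)$ to the continuous $(m-1)$-forms on $\R^n$ supported in $\{d_\gamma\le\sqrt2\}$, with the following properties: $\mathcal Eh$ pulls back to $h$ on $\gamma$, $d(\mathcal Eh)=0$ in the sense of distributions, and $\|\mathcal Eh\|\le C\|h\|$.
\end{lemma}

\begin{proof}
Orient each $\mathcal Q_j$. Call a form {\em elementary} if, for some $j$, it has compact support in $\mathcal Q_j$ and its integral over $\mathcal Q_j$ is zero.

\smallskip
\noindent{\em Step 1. Elementary forms.}
In the coordinates at $a_j$ write $h=f\,dy_1\wedge\dots\wedge dy_{m-1}$. Then $f$ is compactly supported in the interior of $Q$, $\int f\,dy=0$ and $\|f\|\le C\|h\|$. Fix $\kappa\in C_c((-\rho,\rho))$ with integral one. Put $f_0:=f$ and, for $1\le l\le m-1$,
\[
f_l:=\kappa(y_1)\cdots\kappa(y_l)\int f\,dy_1\cdots dy_l,\qquad
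\beta_l:=\int_{-\infty}^{y_l}(f_{l-1}-f_l)\,dy_l.
\]
We have $f_{m-1}=0$, and $f_{l-1}-f_l$ has integral zero on each line in direction $e_l$. So $\beta_l$ is continuous and supported in $Q$, and $\sum_l\partial_l\beta_l=f$. The $(m-2)$-form
\[
\beta:=\sum_l(-1)^{l-1}\beta_l\,dy_1\wedge\dots\wedge\widehat{dy_l}\wedge\dots\wedge dy_{m-1}
\]
therefore satisfies $d\beta=f\,dy_1\wedge\dots\wedge dy_{m-1}$ and $\|\beta\|\le C\|h\|$. Fix $\chi\in C_c^\infty(\{|z|<1\})$ with $\chi=1$ on $\{|z|\le\frac12\}$. The form
\[
d(\chi\beta)=\chi f\,dy_1\wedge\dots\wedge dy_{m-1}+d\chi\wedge\beta
\]
is continuous, closed, linear in $h$, bounded by $C\|h\|$, and compactly supported in the cylinder at $a_j$. Since $|g|<\frac12$, its pullback to $\gamma$ is $h$.

\smallskip
\noindent{\em Step 2. Decomposition.}
We treat each component $\gamma_i$ separately and number its charts starting from $1$. Choose a continuous partition of unity $\zeta_j$ and continuous forms $\sigma_j$, both compactly supported in $\mathcal U_j$, with $\int_{\mathcal Q_j}\sigma_j=1$ and $\|\sigma_j\|\le C$.

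Let $j\sim l$. By \eqref{eq:neighbors}, the orientations of $\mathcal Q_j$ and $\mathcal Q_l$ differ on the connected set $\mathcal U_j\cup\mathcal U_l$ by a constant sign $\epsilon_{jl}$, and $\sigma_l-\epsilon_{jl}\sigma_j$ is elementary. We may assume that the orientations were chosen so that $\epsilon_{jl}=1$ along a spanning tree. Then each $\sigma_j-\sigma_1$ is a fixed sum of at most $C$ elementary forms of norm at most $C$. With $c_j:=\int_{\mathcal Q_j}\zeta_jh$ we have
\[
h=\sum_j(\zeta_jh-c_j\sigma_j)+\sum_jc_j(\sigma_j-\sigma_1)+\Big(\sum_jc_j\Big)\sigma_1\qquad\text{on }\gamma_i.
\]
If all $\epsilon_{jl}$ equal $1$, then the sets $\mathcal U_j$ orient $\gamma_i$, and $\sum_jc_j=\int_{\gamma_i}h=0$. Otherwise some $\sigma_l+\sigma_j$ is elementary, and
\[
2\sigma_1=(\sigma_l+\sigma_j)-(\sigma_l-\sigma_1)-(\sigma_j-\sigma_1)
\]
is also a fixed sum of elementary forms. In both cases $h$ is a sum of at most $C$ elementary forms, each belonging to a fixed chart, linear in $h$ and bounded by $C\|h\|$. We apply Step 1 to each summand.
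\end{proof}

\subsection{Balancing the flux}

The following density allows us to correct the integral of a form without changing the form at points where $T_x\gamma\subset P$.

\begin{lemma}\label{Lem:density}
There is a continuous function $\mu:\gamma\times G(m,n)\to[0,\sqrt m/\vartheta]$ such that $\mu(x,P)=0$ whenever $T_x\gamma\subset P$, and
\[
\fint_{\gamma_i}\mu(\cdot,P)=1\quad\text{for all }i\text{ and }P,\qquad|\mu(x,P)-\mu(x,P')|\le\frac2\vartheta|P-P'|.
\]
\end{lemma}

\begin{proof}
Fix $i$. The function $\lambda\mapsto\fint_{\gamma_i}(\tilt(\cdot,P)-\lambda)_+$ is continuous, and it is strictly decreasing as long as it is positive. It is at least $\vartheta$ at $\lambda=0$ and vanishes at $\lambda=\sqrt m$. Hence it takes the value $\vartheta$ at a unique $\lambda(P)\ge0$. By \eqref{eq:tilt-lip},
\[
\big(\tilt(\cdot,P')-\lambda(P)-|P-P'|\big)_+\le\big(\tilt(\cdot,P)-\lambda(P)\big)_+.
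\]
It follows that $\lambda(P')\le\lambda(P)+|P-P'|$, so $\lambda$ is $1$-Lipschitz. The function $\mu(x,P):=\vartheta^{-1}(\tilt(x,P)-\lambda(P))_+$, $x\in\gamma_i$, has the required properties.
\end{proof}

\subsection{Construction of the test fields}

\begin{proposition}\label{Prop:test-field}
Let $h_\omega$, $\omega\in\widetilde G(m,n)$, be continuous $(m-1)$-forms on $\gamma$ with $\|h_\omega\|\le1$ and $\|h_\omega-h_{\omega'}\|\le|\omega-\omega'|$. For every $\eps>0$ there is $Y\in C_c^\infty(U\times\widetilde G(m,n);\R^n)$ such that
\begin{enumerate}[(i)]
\item $|Y|+|D_\omega Y|\le C/\vartheta$;
\item $|\langle D_xY(x,\omega),P_\omega\rangle|\le\eps$ for all $(x,\omega)$;
\item $|\langle Y(x,\omega),\eta\rangle-h_\omega(x)(\xi)|\le\eps$ whenever $x\in\gamma$ and $\omega=\eta\wedge\xi$, where $\xi$ is a unit $(m-1)$-vector of $T_x\gamma$ and $\eta\perp T_x\gamma$ is a unit vector.
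\end{enumerate}
If $h_{-\omega}=-h_\omega$, then $Y$ is even in $\omega$ and thus defines a smooth field on $U\times G(m,n)$.
\end{proposition}

\begin{proof}
On each orientable component $\gamma_i$ choose an orientation, with volume form ${\rm vol}$, and put
\[
\widetilde h_\omega:=h_\omega-\Big(\frac1{|\gamma_i|}\int_{\gamma_i}h_\omega\Big)\mu(\cdot,P_\omega)\,{\rm vol}.
\]
On the other components put $\widetilde h_\omega:=h_\omega$. By Lemma \ref{Lem:density} we have $\widetilde h_\omega\in\Omega_0(\gamma)$, and the map $\omega\mapsto\widetilde h_\omega$ is bounded and Lipschitz with constant $C/\vartheta$. By Lemma \ref{Lem:extension} the same bounds hold for $\alpha_\omega:=\mathcal E\widetilde h_\omega$.

We convert forms into vector fields as in \cite[Lemma 7.3]{KZ26}, by setting
\[
\langle Y_0(x,\omega),v\rangle:=\alpha_\omega(x)(\iota_v\omega)\qquad\text{for }v\in\R^n.
\]
Then $Y_0$ is continuous, and it is bounded and Lipschitz in $\omega$ with constant $C/\vartheta$. If $\omega=v_1\wedge\dots\wedge v_m$ with orthonormal $v_l$, then in the sense of distributions in $x$
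\[
\langle D_xY_0(\cdot,\omega),P_\omega\rangle=\sum_{l=1}^m(D_{v_l}\alpha_\omega)(\iota_{v_l}\omega)=d\alpha_\omega(\omega)=0.
\]
In the situation of (iii) we have $\iota_\eta\omega=\xi$ and $\mu(x,P_\omega)=0$, and therefore
\[
\langle Y_0(x,\omega),\eta\rangle=\widetilde h_\omega(x)(\xi)=h_\omega(x)(\xi).
\]
If $h$ is odd in $\omega$, then so are $\widetilde h$ and $\alpha$, and $Y_0$ is even.

It remains to smooth $Y_0$. Mollifying in $x$ at a small scale gives a field $Y_1$ with compact support in $U\times\widetilde G(m,n)$, such that $\|Y_1-Y_0\|\le\eps/2$ and $\langle D_xY_1,P_\omega\rangle=0$. All $x$-derivatives of $Y_1$ are continuous in $(x,\omega)$. Now let
\[
Y(x,\omega):=\int_{SO(n)}Y_1(x,S\omega)\,\psi(S)\,dS,
\]
where $\psi$ is a smooth probability density. This field is smooth because $SO(n)$ acts transitively on $\widetilde G(m,n)$. As $\psi$ concentrates at the identity, $Y\to Y_1$ and $D_xY\to D_xY_1$ uniformly, which gives (ii) and (iii). Both smoothing operations preserve evenness, the supremum bound and the Lipschitz bound in $\omega$. This gives (i).
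\end{proof}

\section{Mass bounds}\label{sec:4}

\subsection{Immersions}

The test fields control the boundary term in the first variation by the curvature near $\gamma$, with no area term on the right.

\begin{proposition}\label{Prop:flux}
For every $\Sigma\in\mathbf I^m(\gamma)$ and every continuous $X:\gamma\to\R^n$,
\[
\Big|\int_{\partial\Sigma}\langle X,\eta\rangle\Big|\le\frac C\vartheta\,\|X\|\int_{\Sigma_U}|A|.
\]
\end{proposition}

\begin{proof}
Assume $\|X\|\le1$ and define $h_\omega(x)(\xi):=\langle\omega,X(x)\wedge\xi\rangle$. This family is odd and satisfies the assumptions of Proposition \ref{Prop:test-field}. For $\omega=\eta\wedge\xi$ as in (iii) we have $h_\omega(x)(\xi)=\langle X(x),\eta\rangle$. Inserting the resulting field $Y$ into \eqref{ineq:curvature-identity}, we find
\[
\Big|\int_{\partial\Sigma}\langle X,\eta\rangle\Big|\le\eps\big(|\Sigma|+|\partial\Sigma|\big)+\frac C\vartheta\int_{\Sigma_U}|A|.
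\]
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{ineq:area}]
Since $0\in\gamma$, we have $|x|\le d_\gamma(x)+\Lambda$. Formula \eqref{eq:first-variation} with $X=F$ and Proposition \ref{Prop:flux} give
\[
m|\Sigma|\le\sqrt m\int_\Sigma(d_\gamma+\Lambda)|A|+\frac C\vartheta\int_{\Sigma_U}|A|.
\]
As $\vartheta\le\sqrt m$, this implies $|\Sigma|\le\int_\Sigma f$ with $f:=(d_\gamma/\sqrt m+C/\vartheta)|A|$. By Jensen's inequality, $\fint_\Sigma f^p\ge(\fint_\Sigma f)^p\ge1$.
\end{proof}

\subsection{Oriented curvature varifolds}\label{sec:varifolds}

Let $\gamma$ be connected and oriented by the unit $(m-1)$-vector field $\tau_\gamma$. If $x\in\gamma$ and $T_x\gamma\subset P_\omega$, let $\eta(x,\omega)\perp T_x\gamma$ be the unit vector with $\tau_\gamma\wedge\eta=\omega$. In \cite[Definition 3.1]{KZ26}, an oriented curvature varifold with oriented boundary $\gamma$ consists of a Radon measure $V$ on $\R^n\times\widetilde G(m,n)$, a Radon measure $\Gamma$ on $\{(x,\omega):x\in\gamma,\ T_x\gamma\subset P_\omega\}$, and a map $\widetilde B\in L^1_{\rm loc}(V;{\rm Hom}(\R^n,\Lambda_m\R^n))$, such that
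\begin{equation}\label{eq:varifold-identity}
\int\Big({\rm tr}(D_\omega\phi\circ\widetilde B)+\langle\mathcal T(\widetilde B),\phi\rangle+\langle D_x\phi,P_\omega\rangle\Big)dV=-\int\langle\phi,\eta\rangle\,d\Gamma
\end{equation}
for all $\phi\in C_c^1(\R^n\times\Lambda_m\R^n;\R^n)$. Here $\mathcal T(\widetilde B)$ is a contraction of $\widetilde B$ which plays the role of $H$. We only need that $|\mathcal T(\widetilde B)|\le C(m,n)|\widetilde B|$. The total masses are denoted by $\mathbb M(V)$ and $\mathbb M(\Gamma)$.

\begin{proof}[Proof of Theorem \ref{Thm:varifolds}]
Apply Proposition \ref{Prop:test-field} with $h_\omega:=(-1)^{m-1}{\rm vol}$ for all $\omega$. On the support of $\Gamma$ we have $\omega=\eta\wedge\xi$ with $\xi=(-1)^{m-1}\tau_\gamma$, so that $\langle Y,\eta\rangle\ge1-\eps$. Extend $Y$ to $\R^n\times\Lambda_m\R^n$ using the nearest point projection onto $\widetilde G(m,n)$ and a cutoff. The bound (i) continues to hold at points of the Grassmannian, and \eqref{eq:varifold-identity} yields
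\[
(1-\eps)\mathbb M(\Gamma)\le\eps\,V\big(U\times\widetilde G(m,n)\big)+\frac C\vartheta\int_{\{d_\gamma<2\}}|\widetilde B|\,dV.
\]
Letting $\eps\to0$ proves \eqref{ineq:varifold-boundary}. If $V$ has compact support, we can test with a field which equals $x$ near the supports of $V$ and $\Gamma$. This gives
\[
m\,\mathbb M(V)\le C\int(d_\gamma+\Lambda)|\widetilde B|\,dV+\Lambda\,\mathbb M(\Gamma).
\]
Together with \eqref{ineq:varifold-boundary} this is \eqref{ineq:varifold-mass} for $p=1$. Jensen's inequality gives the other exponents.
\end{proof}

\section{Boundary mass bounds}\label{sec:5}

\subsection{A trace inequality}

When $\gamma$ is $C^2$, the boundary mass is estimated by testing with the gradient of $d_\gamma$, an idea which goes back to Allard \cite{All75}. For oriented $C^1$ boundaries one can approximate the conormal instead, see \cite[Lemma 5.1]{KZ26}. Neither is available here. We use the distance to $\gamma$ within the slices $\{y={\rm const}\}$, along which $g$ is never differentiated.

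\begin{lemma}\label{Lem:trace}
Every $\Sigma\in\mathbf I^m(\gamma)$ satisfies $|\partial\Sigma|\le C\int_{\Sigma_U}(1+|A|)$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{sec:slices}. Since $|\gamma|\le C$, it suffices to bound $k$. Define $v=v(\omega)\in\R^n$ by
\[
\langle v,u\rangle=\langle\omega,u\wedge e_1\wedge\dots\wedge e_{m-1}\rangle\qquad\text{for }u\in\R^n.
\]
Then $v\in P_\omega$ and $|v|=J$. The $y$-component of $v$ vanishes, so $D_vw=v$. Choose $\zeta\in C_c^\infty(Z)$ with $0\le\zeta\le1$, $|D\zeta|\le C$ and $\zeta=1$ on $B_{1/2}(a)$, and put
\[
\phi_\eps:=\zeta\,\frac{\langle v,w\rangle}{(|w|^2+\eps^2)^{1/2}}\,v.
\]
This field is even in $\omega$, hence of class $C^1$ on $\R^n\times G(m,n)$. It vanishes for $x\in\gamma$, and $|\phi_\eps|+|D_P\phi_\eps|\le C$ independently of $\eps$. Since $v\in P$,
\[
\Div_P\phi_\eps\ge\zeta\Big(\frac{|v|^2}{(|w|^2+\eps^2)^{1/2}}-\frac{\langle v,w\rangle^2}{(|w|^2+\eps^2)^{3/2}}\Big)-|D\zeta|
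\ge\frac{\zeta J^2\eps^2}{(|w|^2+\eps^2)^{3/2}}-|D\zeta|.
\]
From \eqref{ineq:curvature-identity} and \eqref{eq:coarea} we obtain
\begin{equation}\label{ineq:trace-slices}
\int_Q\int_{\Sigma^y}\frac{\zeta J\,\eps^2}{(|w|^2+\eps^2)^{3/2}}\,d\Ha^1\,dy\le C\int_W(1+|A|).
\end{equation}

Fix $y\in Q$. For some $s_0>0$ the slice $\Sigma^y$ contains $k$ disjoint arcs of length $s_0$, starting at the points $b_j(y)$, on which $\zeta J\ge2^{-m}$. On each arc, $|w|$ is at most the arc length from the starting point. So the inner integral in \eqref{ineq:trace-slices} is at least
\[
2^{-m}k\int_0^{s_0}\frac{\eps^2\,ds}{(s^2+\eps^2)^{3/2}}=\frac{2^{-m}k\,s_0}{(s_0^2+\eps^2)^{1/2}},
\]
which tends to $2^{-m}k$ as $\eps\to0$. Fatou's lemma now gives $k\le C\int_W(1+|A|)$.
\end{proof}

\subsection{The case \texorpdfstring{$1\le p\le2$}{p at most 2}}

\begin{proof}[Proof of \eqref{ineq:boundary} for $1\le p\le2$]
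Choose $L\in[\Lambda+2,\Lambda+3]$ such that $\{|F|=L\}$ is a null set, and let $\Sigma':=\{|F|<L\}$. Then $\Sigma_U\subset\Sigma'$. We apply \eqref{eq:first-variation} to
\[
X:=\min\{1,L^m|F|^{-m}\}\,F.
\]
On $\Sigma'$ we have $\Div_\Sigma X=m$. On $\{|F|>L\}$ we have $\Div_\Sigma X=mL^m|F^\perp|^2|F|^{-m-2}$. Since $H$ is normal and $m\ge2$, on the latter set
\begin{align*}
-\langle H,X\rangle-\Div_\Sigma X
&\le\frac{L^m}{|F|^m}\Big(|H||F^\perp|-m\frac{|F^\perp|^2}{|F|^2}\Big)
\le\frac{L^m}{|F|^m}\min\Big\{|F||H|,\frac{|F|^2|H|^2}{4m}\Big\}\\
&\le\min\{L|H|,L^2|H|^2\}\le L^p|H|^p.
\end{align*}
We estimate the boundary term by Proposition \ref{Prop:flux} and arrive at
\[
m|\Sigma'|\le\frac C\vartheta\int_{\Sigma'}|A|+C\int_\Sigma|A|^p.
\]
Now use $t\le1+t^p$ with $t=C|A|/\vartheta$. As $m\ge2$, the resulting term $|\Sigma'|$ can be absorbed, and we get
\[
|\Sigma_U|\le|\Sigma'|\le\frac C{\vartheta^p}\int_\Sigma|A|^p.
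\]
By Lemma \ref{Lem:trace} we have $|\partial\Sigma|\le C\int_{\Sigma_U}(2+|A|^p)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of \eqref{ineq:subcritical}]
By \eqref{ineq:isoperimetric}, the case $p=1$ of \eqref{ineq:boundary} and H\"older's inequality,
\[
|\Sigma|^{1-\frac1m}\le\frac C\vartheta\int_\Sigma|A|\le\frac C\vartheta\,|\Sigma|^{1-\frac1p}\Big(\int_\Sigma|A|^p\Big)^{\frac1p}.
\]
Divide by $|\Sigma|^{1-1/p}$ and take the $p$-th power.
\end{proof}

\subsection{The case \texorpdfstring{$p>2$}{p greater than 2}}

The preceding argument cannot work for all $p$. Indeed, for $p>m$ a large sphere through $U$ has small energy, so $|\Sigma_U|$ is not bounded by a multiple of the energy. We show instead that the energy controls the oscillation of the Gauss map along the boundary sheets. As in \cite{Lan85}, we enlarge a graphical piece until its tangent plane has turned by a fixed angle, and then apply Morrey's inequality. Our pieces are two-dimensional, so that $p>2$ suffices for every $m$.

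\begin{lemma}\label{Lem:oscillation}
Let $p>2$. In the notation of Section \ref{sec:slices}, the maps $P_j:=P\circ b_j$ satisfy
\[
\sum_{j=1}^k\int_Q\int_Q|P_j(y)-P_j(\bar y)|^p\,dy\,d\bar y\le C_p\int_W|A|^p.
\]
\end{lemma}

\begin{proof}
Write $y=(t,y')$ and fix $y'\in[-\rho,\rho]^{m-2}$. For $m=2$ there is no variable $y'$. Put $\delta_0:=1/50$.

\smallskip
\noindent{\em Step 1. Coordinates adapted to one sheet.}
Fix $j$, and let $q_0:=b_j(0,y')$ and $P_0:=P(q_0)$. We can write $P_0=T_{F(q_0)}\gamma\oplus\R\nu$, where $\nu$ is a unit vector with zero $y$-component which points into $\Sigma$. Define
\[
s(x):=\langle w(x),\nu\rangle,\qquad\Pi(x):=(y,s(x))\quad\text{for }x=(y,z)\in Z,\qquad\Phi:=\Pi\circ F.
\]
The operator norm of $D\Pi$ is at most $2$. A vector $v\in P_0$ has the form $v=(u,Dg(0,y')u)+\lambda\nu$. At any point of $Z$ we have $D\Pi\,v=(u,\lambda')$ with $|\lambda'-\lambda|\le|u|$, and hence $|v|\le2|u|+|\lambda|\le4|D\Pi\,v|$. Consequently, if $|P-P_0|<2\delta_0$ and $v\in P$, then
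\[
|D\Pi\,v|\ge\tfrac14|P_0v|-2|v-P_0v|\ge\big(\tfrac14(1-2\delta_0)-4\delta_0\big)|v|\ge\tfrac1{10}|v|.
\]
Thus on the open set $O:=\{q\in W:|P(q)-P_0|<2\delta_0\}$ the differential $d\Phi$ is invertible, and its inverse has operator norm at most $10$.

On $O\cap\partial\Sigma$ we have $s=0$, and therefore $ds(\eta)\ne0$. Let
\[
O^+:=\{q\in O:s>0\}\cup\{q\in O\cap\partial\Sigma:ds(\eta)>0\}.
\]
This set contains $q_0$. By the inverse function theorem it is open in $\Sigma$, and $\Phi:O^+\to\R^{m-1}\times[0,\infty)$ is a local $C^1$ diffeomorphism of manifolds with boundary.

\smallskip
\noindent{\em Step 2. A maximal rectangle.}
Let $D_\ell:=[-\ell,\ell]\times[0,\ell]$. Call $\ell\in(0,\rho]$ admissible if there is a continuous map $\Psi:D_\ell\to O^+$ with
\[
\Psi(0,0)=q_0,\qquad\Phi(\Psi(t,s))=(t,y',s),\qquad|P\circ\Psi-P_0|\le\delta_0.
\]
Small $\ell$ are admissible. By Step 1 such a lift is unique, of class $C^1$, and $10$-Lipschitz for the intrinsic distance of $\Sigma$. In particular $F\circ\Psi$ takes values in $\overline{B_{1/2}(a)}\subset Z$. Moreover $\Psi(t,0)\in\partial\Sigma$, so $\Psi(t,0)=b_j(t,y')$ by continuity.

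Let $\ell_j$ be the supremum of the admissible numbers. Since $\Sigma$ is compact, the lifts extend to a Lipschitz map $\Psi_j$ on $D_{\ell_j}$, and its values lie in $O$. The values with $s>0$ belong to $O^+$. The points $\Psi_j(\pm\ell_j,0)$ lie in $O\cap\partial\Sigma$ and have $ds(\eta)\ge0$, so they belong to $O^+$ as well. Hence $\ell_j$ is admissible. Using local inverses of $\Phi$, the lift over the compact set $D_{\ell_j}$ extends to a neighborhood in $\R\times[0,\infty)$. By maximality,
\begin{equation}\label{eq:alternative}
\ell_j=\rho\qquad\text{or}\qquad\max_{D_{\ell_j}}|P\circ\Psi_j-P_0|=\delta_0.
\end{equation}

The map $P\circ\Psi_j$ is continuous on $D_{\ell_j}$ and $C^1$ in its interior, with derivative bounded by $C|A|\circ\Psi_j$. Morrey's inequality in two dimensions gives
\[
\Big(\osc_{D_{\ell_j}}P\circ\Psi_j\Big)^p\le C_p\,\ell_j^{p-2}\int_{D_{\ell_j}}|A|^p\circ\Psi_j\,ds\,dt.
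\]
In the first case of \eqref{eq:alternative}, the oscillation on the left is at least that of $P_j(\cdot,y')$ on $[-\rho,\rho]$. In the second case it is at least $\delta_0$, while $G(m,n)$ has diameter at most $2\sqrt m$. Since $\ell_j\le1$, in both cases
\begin{equation}\label{ineq:one-sheet}
\Big(\osc_{|t|\le\rho}P_j(t,y')\Big)^p\le C_p\int_{-\ell_j}^{\ell_j}\int_0^{\ell_j}|A|^p(\Psi_j(t,s))\,ds\,dt.
\end{equation}

\smallskip
\noindent{\em Step 3. Summation over the sheets.}
For $|t|\le\ell_j$, the curve $s\mapsto\Psi_j(t,s)$ is injective and has speed at least $\frac12$. It lies in $\Sigma^{(t,y')}$, because $J>0$ wherever $d\Phi$ is invertible, and it starts at the boundary point $b_j(t,y')$. A connected one-dimensional manifold has at most two boundary points. Therefore each point of the slice lies on at most two of these curves. Summing \eqref{ineq:one-sheet} over $j$ gives
\[
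\sum_{j=1}^k\Big(\osc_{|t|\le\rho}P_j(t,y')\Big)^p\le C_p\int_{-\rho}^\rho\int_{\Sigma^{(t,y')}}|A|^p\,d\Ha^1\,dt.
\]
We integrate in $y'$ and use \eqref{eq:coarea} together with $J\le1$. The result is
\[
\sum_{j=1}^k\int_{[-\rho,\rho]^{m-2}}\Big(\osc_{|t|\le\rho}P_j(t,y')\Big)^pdy'\le C_p\int_W|A|^p.
\]
The same holds with any other coordinate of $y$ in the role of $t$. Finally, for $y,\bar y\in Q$,
\[
|P_j(y)-P_j(\bar y)|\le\sum_{l=1}^{m-1}\osc_{|t|\le\rho}P_j(\bar y_1,\dots,\bar y_{l-1},t,y_{l+1},\dots,y_{m-1}).
\]
Taking the $p$-th power, integrating and summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{ineq:boundary} for $p>2$]
Put $E:=\int_{\Sigma_U}|A|^p$ and fix a component $\gamma_i$ with $k_i\ge1$. The sheets need not be globally labelled, so we compare them by means of Almgren's metric on unordered tuples \cite{Alm00}. Let $\mathcal F_x:=\partial\Sigma\cap F^{-1}(x)$, and for $x,x'\in\gamma_i$ set
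\[
\mathcal G(x,x'):=\min_\sigma\Big(\sum_{q\in\mathcal F_x}|P(q)-P(\sigma(q))|^p\Big)^{1/p},
\]
where $\sigma$ runs through the bijections $\mathcal F_x\to\mathcal F_{x'}$. This function is continuous and satisfies the triangle inequality. By Lemma \ref{Lem:oscillation} and \eqref{eq:neighbors},
\[
\fint_{\mathcal U_j}\fint_{\mathcal U_l}\mathcal G^p\le C_pE\qquad\text{whenever }j\sim l.
\]
Any two charts of $\gamma_i$ are joined by a chain $j_0\sim\dots\sim j_M$ with $M\le C$. Average the inequality $\mathcal G(x_0,x_M)^p\le C_p\sum_{l=1}^M\mathcal G(x_{l-1},x_l)^p$ over $x_l\in\mathcal U_{j_l}$, and then sum over all pairs of charts. We obtain
\begin{equation}\label{ineq:G-upper}
\fint_{\gamma_i}\fint_{\gamma_i}\mathcal G^p\le C_pE.
\end{equation}

On the other hand $T_{x'}\gamma\subset P(\sigma(q))$, so \eqref{eq:tilt-lip} gives $\tilt(x',P(q))\le|P(q)-P(\sigma(q))|$. By Jensen's inequality and \eqref{defn:tilt}, for every $x\in\gamma_i$,
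\[
\fint_{\gamma_i}\mathcal G(x,\cdot)^p\ge\sum_{q\in\mathcal F_x}\fint_{\gamma_i}\tilt(\cdot,P(q))^p\ge k_i\vartheta^p.
\]
With \eqref{ineq:G-upper} this shows $k_i\le C_p\vartheta^{-p}E$. Since $|\gamma|\le C$, inequality \eqref{ineq:boundary} follows, and the proof of Theorem \ref{Thm:main} is complete.
\end{proof}

\section{Surfaces and examples}\label{sec:6}

From now on the graph radius $r$ is arbitrary again.

\subsection{Area and topology in dimension two}

In \cite[Section 6.2]{KZ26}, diameter, area and genus are estimated for surfaces whose covering degree is at most a given number $N_0$. For non-planar curves this hypothesis can be removed.

\begin{corollary}\label{Cor:surfaces}
Let $m=2$, let $\gamma$ be connected, oriented and not contained in an affine $2$-plane, and let $\Sigma\in\mathbf S^2(\gamma)$ be connected.
\begin{enumerate}[(i)]
\item If $\int_\Sigma|A|^2<8\pi-\delta$ for some $\delta\in(0,8\pi)$, then with $C=C(n,\Lambda)$
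\[
|\partial\Sigma|\le\frac{Cr}{\vartheta^2},\qquad\sup_\Sigma d_\gamma\le\frac{Cr}{\delta\vartheta^2},\qquad|\Sigma|\le\frac{Cr^2}{\delta^2\vartheta^4}.
\]
\item If $\gamma$ is of class $C^2$, then $|\chi(\Sigma)|\le C(n,\gamma)\int_\Sigma|A|^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first bound in (i) is \eqref{ineq:boundary} with $p=2$. Under the stated energy bound, Simon's monotonicity formula gives $\sup_\Sigma d_\gamma\le4|\partial\Sigma|/\delta$. This is \cite[Lemma 6.1]{KZ26}, applied with $N_0$ equal to the covering degree $k$. The second bound follows, and the third then follows from \eqref{ineq:area}.

For (ii), let $\kappa_\gamma$ be the curvature of $\gamma$. The Gauss--Bonnet theorem gives
\[
2\pi|\chi(\Sigma)|\le\frac12\int_\Sigma|A|^2+k\int_\gamma|\kappa_\gamma|,
\]
see the proof of \cite[Theorem 6.4]{KZ26}. It remains to estimate $k=|\partial\Sigma|/|\gamma|$ by \eqref{ineq:boundary}.
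\end{proof}

\subsection{Optimality}\label{sec:optimal}

\subsubsection{Dependence on the tilt}
For $0<\eps\le1$ consider the discs
\[
\Sigma_\eps:=\{(u,\eps u_1u_2):u\in\R^m,\ |u|\le1\}\subset\R^{m+1}\subset\R^n,\qquad\gamma_\eps:=\partial\Sigma_\eps.
\]
The numbers $r$ and $\Lambda$ can be chosen independently of $\eps$. Both $|\Sigma_\eps|$ and $|\gamma_\eps|$ are bounded below, while $|A|\le C\eps$ and $\vartheta(\gamma_\eps)\le C\eps$.

We claim that $\vartheta(\gamma_\eps)\ge c\eps$ for some $c>0$. Given $P\in G(m,n)$, choose a unit vector $\nu=(\nu',\nu_{m+1})\in\R^{m+1}\cap P^\perp$. Then $\tilt(x,P)\ge|T_x\nu|$, and $T_x\nu$ is the gradient along $\gamma_\eps$ of the function
\[
\langle\nu,x\rangle=\langle\nu',u\rangle+\eps\nu_{m+1}u_1u_2.
\]
The functions $1,u_1,\dots,u_m,u_1u_2$ are linearly independent on $\mathbb S^{m-1}$, and $\gamma_\eps$ is uniformly bi-Lipschitz to this sphere. Equivalence of norms in finite dimensions gives $\fint_{\gamma_\eps}|T_x\nu|\ge c(|\nu'|+\eps|\nu_{m+1}|)\ge c\eps$, as claimed.

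Thus $\int_{\Sigma_\eps}|A|^p\le C_p\vartheta(\gamma_\eps)^p$. In none of \eqref{ineq:boundary}--\eqref{ineq:subcritical} can $\vartheta^{-1}$ be replaced by a function which is $o(\vartheta^{-1})$ as $\vartheta\to0$.

\subsubsection{Dependence on the distance from $\gamma$}
A round $m$-sphere of radius $R$ centered at a point of $\gamma$ belongs to $\mathbf I^m(\gamma)$, and it satisfies $d_\gamma\le R$ and $|A|=\sqrt m/R$. Suppose that $1/\sqrt m$ in \eqref{ineq:area} is replaced by a smaller number $c\ge0$. Then the integrand is at most $(c\sqrt m+O(1/R))^p$, which is less than $1$ for large $R$, and the inequality fails. Adding many copies of the sphere to any fixed surface of finite energy shows the same with any realizable boundary covering.

For $p\ge m$ these spheres have bounded energy and unbounded area as $R\to\infty$. Hence the energy alone bounds the area in $\mathbf I^m(\gamma)$ precisely when $p<m$.

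\end{document}
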